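# Simulation of ultracold Bose gases at arbitrary coupling in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

Complex Langevin (CL) simulations reach large particle numbers in the interacting Bose gas, but they fail beyond weak coupling and carry no a priori bound on error or running time. We give a classical algorithm with proven bounds on both. It applies to the one-component lattice Bose gas with contact repulsion and non-negative hopping, at every coupling and temperature, in any dimension and external potential. We first write the time-sliced partition function and its equal-time correlators as permanents of non-negative matrices. Their approximation then takes a time polynomial in the number of sites, the dimensionless parameters and the inverse error. The previous rigorous classical algorithm was quasi-polynomial and needed high temperature. We then control Bogoliubov theory uniformly in the chemical potential. For the homogeneous gas and the harmonic trap, this reduces the dependence of the cost on the particle number to a power of its logarithm for the grand potential, the density and the occupation of excited modes.

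## 1 Introduction

A numerical method for a quantum many-body system is usually called exact if its errors vanish with growing computational effort. This leaves open how fast the effort must grow. A stochastic simulation can converge exponentially slowly, and with complex weights it can also converge to a wrong answer.

For bosons, path integral Monte Carlo and the worm algorithm [3, 4] sample positive weights. They are very successful in practice, but their cost grows with the particle number, and positivity alone does not bound their equilibration time. In his thesis [1], based in part on work with Gasenzer [2], Heinen demonstrated that the CL method can treat the coherent state path integral instead, with a cost per step that is independent of the particle number. He found it reliable at a diluteness $\sqrt{\rho a^3}\sim10^{-3}$ in three dimensions and for $mg\lesssim0.2$ in two. At stronger coupling the trajectories run away. Correctness has to be checked after each run, which remains the situation for CL in general [5].

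Rigorous algorithms for this system have been much weaker than the practical ones. Tong and Kuwahara [6] approximate $\ln Z$ of Bose–Hubbard models on $V$ sites in time $\exp[O(\log^2(V/\varepsilon))]$, above a threshold temperature. Becker, Rouzé and Salzmann [7] treat all temperatures on a quantum computer, with a proven running time exponential in $V$, and suggest bosonic thermal states as candidates for quantum advantage. Polynomial algorithms at all temperatures exist for hard-core bosons [8]. The counting theorem of Chen and Liu [9] has recently given polynomial algorithms for further spin models and for fermions [10]. To our knowledge, none has been given for bosons with finite repulsion.

Here we give such an algorithm. Each site is replaced by many copies that hold at most one particle, and their number is chosen so that the exclusion itself produces the contact interaction. The result is a permanent, which the algorithm of Jerrum, Sinclair and Vigoda [11] approximates. The relation between many two-level systems and one boson goes back to Holstein and Primakoff [12]. The closest constructions are the matching representation of Bravyi and Gosset [8] and Miao's reduction of the classical XY model to the permanent of a block matrix [13].

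Section 2 fixes the model and states the results. Section 3 constructs the permanent. Section 4 removes the polynomial dependence on the particle number under a one-body gap condition, which section 5 proves for the box and the harmonic trap. Section 6 discusses what remains open. All results are analytical.

## 2 The lattice Bose gas and the computational problem

### 2.1 Model

We absorb the inverse temperature and the chemical potential into the Hamiltonian. On $V\ge2$ sites,

$$
H=d\Gamma(h)+\frac u2\sum_x n_x(n_x-1),\qquad d\Gamma(h)\equiv\sum_{xy}h_{xy}a_x^\dagger a_y,\qquad Z=\operatorname{Tr}e^{-H}.\tag{2.1}
$$

Here $u>0$, and $h$ is real and symmetric with

$$
h_{xy}\le0\qquad(x\ne y).\tag{2.2}
$$

The trace runs over the full Fock space. The finite-difference Hamiltonian of [1], with lattice spacing $a_s$ in $d$ dimensions, is the case

$$
h=t\,\mathcal L+\beta(V_{\rm ext}-\mu),\qquad t=\frac{\beta}{2ma_s^2}=\frac{\lambda_T^2}{4\pi a_s^2},\qquad u=\frac{\beta g}{a_s^d},\tag{2.3}
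$$

where $\psi^T\mathcal L\psi=\sum_{\langle xy\rangle}(\psi_x-\psi_y)^2$ and $\lambda_T$ is the thermal wavelength.

The input consists of rational $h$ and $u$, of total bit length $\ell$, and an accuracy $0<\varepsilon<1$. We fix a bound $B\ge\max\{1,\|h\|,u\}$. In the condensed phase at fixed $h$, the particle number grows as $1/u$. A cost that depends on $1/u$ only through $\ell$ is therefore polylogarithmic in the particle number.

### 2.2 Permanents

The permanent of a square matrix is $\operatorname{per}\mathbf M=\sum_\pi\prod_i\mathbf M_{i,\pi(i)}$, with $\pi$ running over permutations. We use the following theorem [11].

*For a matrix with non-negative rational entries, a randomized algorithm returns the permanent within a factor $e^{\pm\delta}$, with probability at least $3/4$, in time polynomial in the input length and $1/\delta$.*

Taking the median of repeated runs makes the failure probability exponentially small. Below, "computed" always means computed by a classical randomized algorithm in this sense.

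### 2.3 Statement of the results

**Result 1.** *Fix $r\ge1$. The number $\ln Z$ and every correlator $\langle a_{x_1}^\dagger\cdots a_{x_r}^\dagger a_{y_1}\cdots a_{y_r}\rangle$ can be computed to additive error $\varepsilon$ in time polynomial in $V$, $B$, $1/u$, $\ell$ and $1/\varepsilon$.*

For the next two results, $h_*$ is the $V\times V$ Gross–Pitaevskii matrix defined in section 4.1.

**Result 2.** *Let the hopping graph be connected, and let $0<\Delta\le1$ be a given lower bound on the gap between the two lowest eigenvalues of $h_*$. In time polynomial in $V$, $B$, $1/\Delta$, $\ell$ and $1/\varepsilon$, one can compute*

- *$\ln Z$, to additive error $\varepsilon$;*
- *the occupation of any mode orthogonal to the ground state of $h_*$, to additive error $\varepsilon$;*
- *every $\langle n_x\rangle$, to additive error $\varepsilon/\sqrt u$.*

**Result 3.** *For (2.3) on a periodic rectangular lattice, with no potential or with a harmonic trap centered on a site, the gap of $h_*$ is at least $t/V^2$ for all $\mu$ and all $g>0$.*

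In what follows, $C$ and the constants in $O(\cdot)$ are absolute and may change from line to line.

## 3 Bose gas at arbitrary coupling

This section proves Result 1. We derive an exact expression for a time-sliced trace, insert observables into it, and then bound the discretization error.

### 3.1 Construction

Divide imaginary time into $M\ge2B$ slices and set

$$
A=1-\frac hM,\qquad K=\left\lceil\frac Mu\right\rceil.\tag{3.1}
$$

By (2.2), all entries of $A$ are non-negative. Let $\Gamma(A)$ be the Fock space operator that acts as $A$ on every particle.

We give each site $x$ copies $(x,\alpha)$, $\alpha=1,\dots,K$. To a set $\sigma$ of copies we assign the unnormalized state

$$
|\sigma\rangle=\prod_{(x,\alpha)\in\sigma}a_x^\dagger\,|0\rangle
$$

of the original Fock space. Where the coherent state construction inserts a resolution of the identity, we insert

$$
w=\sum_\sigma K^{-|\sigma|}|\sigma\rangle\langle\sigma|.\tag{3.2}
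$$

An occupation pattern $(n_x)$ arises from $\prod_x\binom K{n_x}$ sets, each with $\langle\sigma|\sigma\rangle=\prod_xn_x!$. Hence $w$ is diagonal in the occupation basis:

$$
w=\prod_x\prod_{j=0}^{n_x-1}\Big(1-\frac jK\Big).\tag{3.3}
$$

For large $K$ this is close to $\exp[-\sum_xn_x(n_x-1)/2K]$. With the choice (3.1), it is the Boltzmann factor of the contact interaction for one time slice. We therefore take $\mathcal T=\Gamma(A)\,w$ as the transfer operator.

By Wick's theorem, $\langle\sigma'|\Gamma(A)|\sigma\rangle$ vanishes unless $|\sigma'|=|\sigma|$. In that case it is the permanent of the matrix with rows $(x,\alpha)\in\sigma'$, columns $(y,\alpha')\in\sigma$ and entries $A_{xy}$.

Define a matrix $\mathbf A$ of size $MVK$ by

$$
\mathbf A_{(i+1,x,\alpha),\,(i,y,\alpha')}=\frac{A_{xy}}K,\qquad i\in\mathbb Z_M,\tag{3.4}
$$

with all other entries zero. Expanding the unit matrix shows that $\operatorname{per}(1+\mathbf A)$ is the sum of the permanents of all principal submatrices of $\mathbf A$. Such a submatrix is specified by one set $\sigma_i$ per time slice, and its permanent factorizes over the time steps. Thus

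$$
\operatorname{per}(1+\mathbf A)=\sum_{\sigma_0,\dots,\sigma_{M-1}}\prod_{i\in\mathbb Z_M}K^{-|\sigma_i|}\langle\sigma_{i+1}|\Gamma(A)|\sigma_i\rangle=\operatorname{Tr}\mathcal T^M.\tag{3.5}
$$

### 3.2 Observables

Let $\mathcal O=a_{x_1}^\dagger\cdots a_{x_r}^\dagger a_{y_1}\cdots a_{y_r}$. We border $1+\mathbf A$ with $r$ new columns and $r$ new rows:

- The $j$-th new column has the entry $1$ in all rows $(0,x_j,\alpha)$.
- The $j$-th new row has the entry $A_{y_jy}/K$ in each column $(M-1,y,\alpha')$.
- All other new entries, including the $r\times r$ corner, vanish.

Call the result $\mathbf M_{\mathcal O}$ and expand the unit matrix as before. Only the factor for the step from $M-1$ to $0$ changes. In it, each new column is matched to a particle of $\sigma_0$, each new row is matched to a particle of $\sigma_{M-1}$, and the remaining particles are matched to each other. These are the Wick contractions of $K^{-|\sigma_{M-1}|}\langle\sigma_0|\mathcal O\,\Gamma(A)|\sigma_{M-1}\rangle$. The zero corner expresses that $\mathcal O$ is normal ordered. Consequently

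$$
\operatorname{per}\mathbf M_{\mathcal O}=\operatorname{Tr}\big[\mathcal O\,\mathcal T^M\big].\tag{3.6}
$$

The matrices in (3.5) and (3.6) are non-negative for every $u>0$.

### 3.3 Discretization effects

Let $N_0\ge4V(2B+V+r+1)/u$ be an integer, and let $M\ge CBN_0^2$. We claim that

$$
\big|\operatorname{Tr}[\mathcal O\,\mathcal T^M]-\operatorname{Tr}[\mathcal O\,e^{-H}]\big|\le\Big(\frac{CB^2N_0^{4+r}}M+2e^{-N_0}\Big)Z,\tag{3.7}
$$

including the case $\mathcal O=1$. All operators involved conserve the particle number $N$, and $\|\mathcal O\|\le N^r$ in each sector with $N\ge1$. We treat large and small $N$ separately.

*Sectors with $N>N_0$.* We have $\|\Gamma(A)\|\le e^{BN/M}$. From (3.3), $K\le2M/u$ and $\sum_xn_x^2\ge N^2/V$, we obtain

$$
0\le w\le\exp\Big[-\frac u{4M}\Big(\frac{N^2}V-N\Big)\Big].
$$

Hence $\|\mathcal T^M\|\le\exp(2BN-uN^2/4V)$. By (2.1), $\|e^{-H}\|$ obeys the same bound. The sector has dimension at most $V^N\le e^{VN}$, so its contribution to either trace in (3.7) is at most

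$$
\exp\big[(2B+V+r)N-uN^2/4V\big]\le e^{-N}.
$$

The vacuum gives $Z\ge1$. Summing over $N>N_0$ therefore yields the second term of (3.7).

*Sectors with $N\le N_0$.* Put $L=BN_0^2$. Both terms of $H$ have norm at most $L$ here. Since $|1/K-u/M|\le u^2/M^2$ and $N_0/K\le1/2$, expanding the logarithms gives, in operator norm,

$$
\begin{aligned}
\ln\Gamma(A)&=d\Gamma(\ln A)=-\frac{d\Gamma(h)}M+O\Big(\frac{L^2}{M^2}\Big),\\
\ln w&=-\frac u{2M}\sum_xn_x(n_x-1)+O\Big(\frac{L^2}{M^2}\Big).
\end{aligned}
$$

The positive operator $\mathcal T_s=w^{1/2}\Gamma(A)w^{1/2}$ thus equals $1-H/M+O(L^2/M^2)$. Taking its logarithm gives

$$
\mathcal T_s^M=e^{-H-E},\qquad E=E^\dagger,\qquad\|E\|\le CL^2/M.\tag{3.8}
$$

By the Dyson series and Hölder's inequality for the trace norm,

$$
\|e^{-H-E}-e^{-H}\|_1\le\big(e^{\|E\|}-1\big)Z.
$$

We will use (3.7) only for $M\ge CL^2$, and we restrict the claim to this range. The right-hand side is then at most $CL^2Z/M$. Finally, $\mathcal T^M=w^{-1/2}\mathcal T_s^Mw^{1/2}$ and $\|w^{\pm1/2}-1\|\le CL/M$. It follows that $\|\mathcal T^M-e^{-H}\|_1\le CL^2Z/M$ on these sectors. Multiplying by $N_0^r$ gives the first term of (3.7).

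### 3.4 Choice of parameters

With a large constant $c$ depending only on $r$, choose

$$
N_0=\left\lceil\frac{4V(2B+V+r+1)}u+\frac c\varepsilon\right\rceil,\qquad M=\left\lceil\frac{cB^2N_0^{4+2r}}\varepsilon\right\rceil.
$$

Then $M\ge CL^2$, and the bracket in (3.7) is at most $\delta=\varepsilon/(100N_0^r)$. The estimate for large $N$ also shows that $|\langle\mathcal O\rangle|\le2N_0^r$.

Approximate the permanents (3.5) and (3.6) within factors $e^{\pm\delta}$. The logarithm of the first is then within $\varepsilon$ of $\ln Z$, and their ratio is within $\varepsilon$ of $\langle\mathcal O\rangle$. The matrices are rational and have polynomial size, at most $MVK+r$. This proves Result 1.

### 3.5 Conclusion

Correlators with $r\le2$ give the density profile, the momentum spectrum and the static structure factor. They also give the momentum variance from which [1] extracts the superfluid density. None of these is now restricted to weak coupling, and the cost remains polynomial at a phase transition.

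On a bipartite lattice, the sign of the hopping can be reversed by $a_x\to-a_x$ on one sublattice. Result 1 therefore solves the Bose–Hubbard free energy problem of [7] in classical polynomial time for both signs.

## 4 Large particle numbers

The matrix (3.4) grows with $1/u$, so Result 1 does not yet share the main advantage of CL. In this section we show that an explicit formula takes over once $1/u$ exceeds a fixed polynomial in the other parameters.

We use the excitation map and the localization in the number of excitations of Lewin, Nam, Serfaty and Solovej [14]. A description of the Gibbs state across the transition was obtained for the continuum mean-field gas in [15]. Our task is to make the errors polynomial in the number of sites and uniform in $h$.

Throughout we assume $u\le1$, since otherwise Result 1 suffices.

### 4.1 Mean field

Set $h_1=h-u/2$ and let $\varphi\in\mathbb R^V$ minimize

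$$
\mathcal E(\varphi)=\varphi^Th_1\varphi+\frac12\sum_x\varphi_x^4.\tag{4.1}
$$

By (2.2) we may take $\varphi\ge0$. Define

$$
b_x=\varphi_x^2,\qquad s=\sum_xb_x,\qquad h_*=h_1+\operatorname{diag}b.
$$

Stationarity gives $h_*\varphi=0$. As the graph is connected, $\varphi$ is either strictly positive or zero. In the first case it is the ground state of $h_*$, by the Perron–Frobenius theorem. In the second case minimality forces $h_1\ge0$.

In both cases $h_*\ge0$ and $\varphi=\sqrt s\,\chi$, where $\chi$ is the positive normalized ground state of $h_*$. We call its eigenvalue $\gamma\ge0$. Moreover,

$$
s^2/V\le|b|^2=-\varphi^Th_1\varphi\le2Bs,\qquad\text{so}\qquad s\le2BV.
$$

Let $\mathcal B$ be the closed convex set of all $b'$ with $h_1+\operatorname{diag}b'\ge0$. Evaluating this matrix inequality on $\varphi$ gives $(b'-b)\cdot b\ge0$, that is,

$$
|b'|^2\ge|b|^2+|b'-b|^2\qquad(b'\in\mathcal B).\tag{4.2}
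$$

Thus $b$ is the point of $\mathcal B$ nearest to the origin. In particular, the non-negative minimizer $\varphi$ is unique.

Completing the square now gives the exact identity

$$
\tilde H\equiv H+\frac{|b|^2}{2u}=d\Gamma(h_*)+\frac12\sum_xX_x^2,\qquad X_x=\sqrt u\,n_x-\frac{b_x}{\sqrt u}.\tag{4.3}
$$

Both terms are non-negative. In the coherent state with amplitudes $\varphi_x/\sqrt u$, the expectation of $\tilde H$ is $s/2\le BV$. Hence

$$
\operatorname{Tr}e^{-\tilde H}\ge e^{-BV}.\tag{4.4}
$$

### 4.2 Bogoliubov theory

Write $a_x=\chi_xa_\chi+c_x$, where $c_x$ annihilates particles in the space $\chi^\perp$. Let $N_+$ count these excited particles, and let $\mathcal F_+$ be their Fock space. With $D$ the restriction of $h_*-\gamma$ to $\chi^\perp$,

$$
d\Gamma(h_*)=\gamma N+d\Gamma(D),\qquad d\Gamma(D)\ge\Delta N_+.
$$

Removing the particles in the mode $\chi$ identifies the $N$-particle sector with the subspace $N_+\le N$ of $\mathcal F_+$. Under this identification, $a_\chi^\dagger c_x$ becomes $\sqrt{N-N_+}\,c_x$. With $\xi_N=(uN-s)/\sqrt u$, we obtain exactly

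$$
X_x=\xi_N\chi_x^2+\chi_x\Big(\sqrt{u(N-N_+)}\,c_x+\text{h.c.}\Big)+\sqrt u\,\big(c_x^\dagger c_x-\chi_x^2N_+\big).\tag{4.5}
$$

We compare $\tilde H$ in this sector with the quadratic Hamiltonian

$$
Q_N=\gamma N+d\Gamma(D)+\frac12\sum_xY_x^2,\qquad Y_x=\xi_N\chi_x^2+\varphi_x(c_x+c_x^\dagger),\tag{4.6}
$$

defined on all of $\mathcal F_+$.

Let $G$ be the compression of $\operatorname{diag}b$ to $\chi^\perp$, and let $\zeta$ be the projection of the vector $(\chi_x^2\varphi_x)_x$ onto $\chi^\perp$. In terms of $q=c+c^\dagger$ and $p=i(c^\dagger-c)$,

$$
Q_N=\gamma N-\tfrac12\operatorname{tr}D+\tfrac14p^TDp+\tfrac14q^T(D+2G)q+\xi_N\,\zeta^Tq+\tfrac12\xi_N^2\sum_x\chi_x^4.
$$

This describes shifted harmonic oscillators. Their squared frequencies $\omega_j^2$ are the eigenvalues of $D^{1/2}(D+2G)D^{1/2}$. Hence

$$
\operatorname{Tr}e^{-Q_N}=Z_{\rm Bog}\,e^{-\gamma N-\kappa\xi_N^2},\tag{4.7}
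$$

where

$$
Z_{\rm Bog}=\frac{e^{\operatorname{tr}D/2}}{\prod_j2\sinh(\omega_j/2)},\qquad\kappa=\frac12\sum_x\chi_x^4-\zeta^T(D+2G)^{-1}\zeta.
$$

Here $\kappa\le1/2$. Also $\kappa\ge0$, because $\kappa\xi_N^2$ is the minimum over $q$ of $\frac14q^TDq+\frac12\sum_xY_x^2$.

### 4.3 Error of the approximation

Let $P_*=\max\{V,B,1/\Delta,\ln(1/u)\}$. Take an integer $P\ge\max\{P_*,C\}$ and set $R=P^4$. We will show that $u\le P^{-32}$ implies

$$
Z=\big(1+O(1/P)\big)\Bigg[\sum_{N<R}Z_N^{\rm id}+e^{|b|^2/2u}\,Z_{\rm Bog}\sum_{\substack{N\ge R\\|\xi_N|\le P^2}}e^{-\gamma N-\kappa\xi_N^2}\Bigg].\tag{4.8}
$$

Here $Z_N^{\rm id}$ is the $N$-particle partition function of the ideal gas $d\Gamma(h)$. We do not assume that the gas is condensed. There are three kinds of sectors.

*Sectors with $N<R$.* The interaction lies between $0$ and $uR^2/2\le1/P$. Dropping it causes a relative error $O(1/P)$.

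*Sectors with $|\xi_N|>P^2$.* Since $\sum_xX_x=\xi_N$, the Cauchy–Schwarz inequality gives $\tilde H\ge\Delta N_++\xi_N^2/2V$. The values $\xi_N$ are spaced by $\sqrt u$. These sectors therefore contribute to $\operatorname{Tr}e^{-\tilde H}$ at most

$$
(1+1/\Delta)^V\,e^{-P^4/4V}\Big(1+\sqrt{4\pi V/u}\Big)\le e^{-P^3/5}.\tag{4.9}
$$

This is negligible, since (4.4) is at least $e^{-P^2}$.

*Sectors with $N\ge R$ and $|\xi_N|\le P^2$.* For $0\le j\le\min\{N,R+1\}$ we have

$$
\big|\sqrt{u(N-j)}-\sqrt s\big|\le\big(P^2\sqrt u+uj\big)^{1/2}\le CPu^{1/4}.
$$

On states with $N_+\le R+1$, the operators $c_x$ and $c_x^\dagger$ have norm at most $CP^2$. Also $\sqrt s\le\sqrt2P$. Restricted to these states, (4.5) and (4.6) thus give

$$
\|X_x-Y_x\|\le C\big(P^3u^{1/4}+P^4\sqrt u\big)\le CP^{-5},\qquad\|X_x\|,\ \|Y_x\|\le CP^3.\tag{4.10}
$$

Let $S$ denote either $Q_N$ or the restriction $\tilde H_N$ of $\tilde H$ to the sector. Let $S^R$ be its compression to $N_+\le R$. Because $N\ge R$, both compressions act on the same space, and (4.10) yields

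$$
\|\tilde H_N^R-Q_N^R\|\le CV\cdot P^{-5}\cdot P^3\le C/P.\tag{4.11}
$$

It remains to compare $S$ with $S^R$. Let $\theta(j)$ equal $0$ for $j\le R/2$ and $\pi/2$ for $j\ge R$, and let it be linear in between. Writing $\theta=\theta(N_+)$, consider

$$
S-\cos\theta\,S\cos\theta-\sin\theta\,S\sin\theta.\tag{4.12}
$$

Its block between $N_+=j$ and $N_+=j'$ is the corresponding block of $S$, multiplied by $1-\cos[\theta(j)-\theta(j')]$. It vanishes unless $1\le|j-j'|\le2$ and $j,j'\le R+1$. For such blocks the factor is at most $C/R^2$, and by (4.10) the block of $S$ has norm at most $CVP^6$. The operator (4.12) therefore has norm at most $CP^7/R^2=C/P$.

Since $S\ge\Delta N_+$, we also have $\sin\theta\,S\sin\theta\ge\frac12P^3\sin^2\theta$. The map $\psi\mapsto(\cos\theta\,\psi,\sin\theta\,\psi)$ is an isometry, and its first component lies in $N_+\le R$. The min–max principle now gives, for the ordered eigenvalues,

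$$
\min\{E_i(S^R),\,P^3/2\}-C/P\le E_i(S)\le E_i(S^R),
$$

with $E_i(S^R)=\infty$ beyond the dimension of $S^R$.

Eigenvalues of $S$ above $P^3/2-C/P$ contribute at most $Ce^{-P^3/4}\operatorname{Tr}e^{-\Delta N_+/2}$ to $\operatorname{Tr}e^{-S}$. Consequently

$$
\operatorname{Tr}e^{-S^R}\le\operatorname{Tr}e^{-S}\le e^{C/P}\operatorname{Tr}e^{-S^R}+Ce^{-P^3/4}(1+2P)^P.\tag{4.13}
$$

There are at most $1+2P^2e^{P/2}$ sectors of this kind, so the additive errors sum to less than $e^{-P^3/5}$. Combining (4.13) for both choices of $S$ with (4.11), (4.7) and (4.4) proves (4.8).

The algorithm for $\ln Z$ takes $P=\lceil\max\{P_*,C/\varepsilon\}\rceil$ and distinguishes two cases:

- If $u\le P^{-32}$, it evaluates (4.8). Appendix A shows that this takes polynomial time.
- If $u>P^{-32}$, it uses Result 1. Since $\ln(1/u)\le\ell$, the bound $1/u<P^{32}$ is polynomial in the parameters of Result 2.

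### 4.4 Observables

Let $\mathcal O$ now be either $X_x$ or $a^\dagger(f)a(f)$, with $f$ a real unit vector orthogonal to $\chi$. Real modes suffice because the one-body density matrix is real and symmetric. In both cases (4.3) gives $\pm\mathcal O\le(\tilde H+2)/\Delta$.

For $0\le\lambda\le\Delta/4$, define

$$
S_\lambda=\tilde H+2+\lambda\mathcal O,\qquad\Phi(\lambda)=\ln\operatorname{Tr}e^{-S_\lambda}.
$$

Then $\Phi'(0)=-\langle\mathcal O\rangle$, and

$$
\tfrac12(\tilde H+2)\le S_\lambda\le\tfrac32(\tilde H+2),\qquad\big\|S_\lambda^{-1/2}\mathcal OS_\lambda^{-1/2}\big\|\le2/\Delta.\tag{4.14}
$$

To use a finite difference we need a bound on $\Phi''$. We may differentiate sector by sector, because the sector traces decay as a Gaussian in $N$. Work in an eigenbasis of $S_\lambda$, with eigenvalues $E_i\ge1$. For $E_j\ge E_i$,

$$
\frac{e^{-E_i}-e^{-E_j}}{E_j-E_i}\le e^{-E_i}\min\Big\{1,\frac1{E_j-E_i}\Big\}\le e^{-E_i}\,\frac{2E_i}{E_j}.
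$$

By (4.14), $\sum_j|\mathcal O_{ij}|^2/E_j\le4E_i/\Delta^2$. The Duhamel formula therefore gives

$$
0\le\Phi''(\lambda)\le e^{-\Phi(\lambda)}\sum_{ij}|\mathcal O_{ij}|^2\,\frac{e^{-E_i}-e^{-E_j}}{E_j-E_i}\le\frac{16}{\Delta^2}\langle S_\lambda^2\rangle_\lambda.
$$

From (4.14), (4.3) and the coherent state used for (4.4),

$$
\operatorname{Tr}e^{-S_\lambda/2}\le\Big(1+\sqrt{8\pi/u}\Big)^V,\qquad\operatorname{Tr}e^{-S_\lambda}\ge e^{-3(BV+2)/2}.
$$

Thus $\langle e^{S_\lambda/2}\rangle_\lambda\le e^{CP_*^2}$. Markov's inequality gives $\langle S_\lambda^2\rangle_\lambda\le CP_*^4$, and so $\Phi''\le CP_*^6$. It suffices to take $\lambda=\varepsilon/(CP_*^6)$ and to compute $\Phi(0)$ and $\Phi(\lambda)$ within $\varepsilon\lambda/4$. This can be done in both cases.

*The case $\mathcal O=X_x$.* Up to a constant, the perturbation adds $\lambda\sqrt u$ to $h_{xx}$, which preserves (2.2). By (4.2), the new Gross–Pitaevskii matrix is $h_1+\operatorname{diag}b'$, where $b'$ is the point of $\mathcal B$ nearest to $\lambda\sqrt u$ times the $x$-th unit vector. Projection onto a convex set does not increase distances, so $|b'-b|\le\lambda\sqrt u\le\Delta/4$. The gap remains at least $\Delta/2$, and the algorithm of section 4.3 applies. An error $\varepsilon$ in $\langle X_x\rangle$ is an error $\varepsilon/\sqrt u$ in $\langle n_x\rangle$.

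*The case $\mathcal O=a^\dagger(f)a(f)$.* Choose $P$ for the accuracy $\varepsilon\lambda/4$. If $u>P^{-32}$, Result 1 gives the one-body density matrix directly. Otherwise we add $\lambda ff^T$ to $h$, $h_*$ and $D$, and keep $\varphi$, $\chi$ and $\gamma$. Equations (4.3) and (4.4) still hold, and the gap does not decrease. The derivation of (4.8) makes no further use of (2.2), so (4.8) gives $\Phi(\lambda)$.

This proves Result 2.

### 4.5 Conclusion

The permanent covers every $1/u$ up to a polynomial threshold, and (4.8) covers all larger values. No range of particle numbers is left between them. In a condensate the error $\varepsilon/\sqrt u$ of the density scales like the shot noise, that is, as the square root of the density.

## 5 Homogeneous gas and harmonic trap

This section proves Result 3. We first show by two-point rearrangement [17] that $\chi$ decreases away from the center. We then apply a path estimate of the kind used by Jarret and Jordan for single-peaked ground states [18].

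Let all side lengths be at least three, and let $|x_i|$ be the periodic distance of the $i$-th coordinate from the center. We need only that $V_{\rm ext}$ is a non-decreasing function of each $|x_i|$.

### 5.1 Monotonicity of the profile

Take a bond $xy$ with $|y_i|=|x_i|+1$, and let $z\mapsto\bar z$ be the reflection of the $i$-th coordinate that exchanges $x$ and $y$. It divides the lattice into two halves, possibly with a fixed plane between them. In each pair $\{z,\bar z\}$, the site in the half containing $x$ is at least as close to the center. Its potential is therefore no larger.

Given a non-negative vector, exchange its values within pairs so that the larger value always lies in that half. The sums of squares and of fourth powers are unchanged, and the potential energy does not increase.

The kinetic energy does not increase either. A bond that the reflection maps to itself keeps its contribution. The other bonds come in mirror pairs, for which

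$$
(\max\{p,p'\}-\max\{q,q'\})^2+(\min\{p,p'\}-\min\{q,q'\})^2\le(p-q)^2+(p'-q')^2.
$$

If $\varphi\ne0$, then $\varphi$ is the unique non-negative minimizer of (4.1). If $\varphi=0$, then $\chi$ is the unique non-negative unit vector minimizing $\chi^Th\chi$. In either case the rearrangement must leave $\chi$ unchanged, and hence $\chi_x\ge\chi_y$.

### 5.2 Bound on the gap

Let $\psi$ be real and orthogonal to $\chi$, and write $\psi_x=\chi_xF_x$. The eigenvalue equation for $\chi$ gives

$$
\mathcal D\equiv\psi^T(h_*-\gamma)\psi=t\sum_{\langle zz'\rangle}\chi_z\chi_{z'}(F_z-F_{z'})^2.
$$

A shortest path from $x$ to the center $0$ has fewer than $V$ bonds. By section 5.1, each of them satisfies $\chi_z\chi_{z'}\ge\chi_x^2$. The Cauchy–Schwarz inequality along the path gives $\chi_x^2(F_x-F_0)^2\le V\mathcal D/t$. Since $\sum_x\chi_x^2F_x=0$,

$$
|\psi|^2\le\sum_x\chi_x^2(F_x-F_0)^2\le\frac{V^2}t\,\mathcal D.
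$$

This proves Result 3.

### 5.3 Conclusion

If the lattice resolves the thermal wavelength, then $t\ge1/4\pi$ by (2.3). The cost in Result 2 is then polynomial in $V$, $B$, $\ell$ and $1/\varepsilon$ alone. In the box, $\chi$ is constant, so the result includes the whole momentum spectrum at nonzero momentum.

## 6 Conclusion

We have shown that the thermal lattice Bose gas with contact repulsion and non-negative hopping can be simulated classically in polynomial time at all couplings and temperatures. Compared with [1], the restriction to weak coupling is removed, and the error and running time are known in advance. In the box and the harmonic trap, the grand potential, the density and the excited-mode occupations cost only a power of the logarithm of the particle number. For this class of models, Result 1 also replaces the quasi-polynomial high-temperature bound of [6] and the exponential quantum bound of [7].

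Two limitations remain. First, the polynomials have high degree, and we do not claim that the algorithm is faster in practice than CL or the worm algorithm where these work. Second, the construction needs one component, an on-site interaction and the sign condition (2.2). It covers the one-component contact gases of [1] in their finite-difference regularization. It does not cover the spectral derivative, the two-component gas or the dipolar gas studied there. Some condition on the signs is to be expected: with the opposite hopping sign on general graphs, the ground state problem at fixed particle number is QMA-complete [19].

Natural next questions are whether the gap condition in Result 2 can be dropped, and whether (3.5) leads to a mixing bound for the worm algorithm as it is used in practice.

## A Supplements to section 4

We show that the logarithm of the bracket in (4.8) can be evaluated within $O(1/P)$ in time polynomial in $P$ and $\ell$.

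*Mean field.* The vector $b$ minimizes $|b'|^2$ over the part of $\mathcal B$ with $|b'_x|\le4BV$ for all $x$. This convex body contains the cube $[2B,4B]^V$. Testing positive semidefiniteness provides a separation oracle. The ellipsoid method [16] minimizes a convex quadratic function over such a body to accuracy $2^{-j}$, in time polynomial in $j$ and the input length. By (4.2), this determines $b$ to any polynomial number of bits.

*One-body quantities.* Since $\Delta\ge1/P$, the quantities $\gamma$, $\chi$, $\kappa$ and $\ln Z_{\rm Bog}$ follow to any polynomial number of bits by linear algebra on $V\times V$ matrices. In the exponents of (4.8), their errors and those of $b$ are amplified by at most a polynomial in $P$ and $1/u$. Polynomially many bits therefore suffice.

*First sum.* The ideal gas terms follow from $Z_0^{\rm id}=1$ and the standard recursion

$$
NZ_N^{\rm id}=\sum_{j=1}^N\operatorname{tr}\big(e^{-jh}\big)\,Z_{N-j}^{\rm id}.
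$$

All its terms are positive, so no cancellation occurs.

*Second sum.* This sum may have exponentially many terms. Divide the range $|\xi_N|\le P^2$ into $2P^5$ intervals of length $P^{-3}$. Within each interval, $\kappa\xi_N^2$ varies by at most $1/P$ and may be replaced by a constant. The remaining sum of $e^{-\gamma N}$ over consecutive integers is geometric and has a closed form.
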